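\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cdim}{cdim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\Apc}{\mathbf A_{\mathbf{pc}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Dco}{\mathsf D^{\mathsf{bco}}}
\newcommand{\Dabs}{\mathsf D^{\mathsf{abs}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
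\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Coderived categories of abelian DG-categories beyond local coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski and \v S\v tov\'\i\v cek found compact generators for Becker's coderived category of a locally coherent abelian DG-category. We extend their theorem to categories that are not locally coherent. We attach a coherence dimension to a Grothendieck abelian DG-category; for curved DG-modules, it is the supremum of the flat dimensions of products of flat graded modules. When this dimension is finite, the coderived category is dualizable. From this we deduce that compact generation, with an absolute derived category of generators, persists under flat finite type extensions of scalars of a locally coherent DG-category, although coherence does not. This applies to matrix factorizations on quasi-compact semi-separated schemes pseudo-coherent over a coherent base. Two examples show the limits of the theory. In coherence dimension one there may be no nonzero compact objects. Without a uniform bound, dualizability can fail even if all finitely presentable graded modules have finite projective dimension.
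\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Chase, a ring is left coherent exactly when products of flat right modules over it are flat. Coherence is also the usual hypothesis under which the homotopy category of injective modules has compact generators. What remains true when products of flat modules fail to be flat, but only by a bounded amount? The question arises in the simplest constructions, since a polynomial ring over a coherent ring need not be coherent~\cite{Sou}.

We study it for Becker's coderived category $\Dco(\bA)$ of a Grothendieck abelian DG-category~$\bA$. The following theorem of Positselski and \v S\v tov\'\i\v cek extends results of Krause~\cite{Kra} and \v S\v tov\'\i\v cek~\cite{Sto} about complexes.

\begin{thm}[{\cite[Theorem~8.19]{PS}}] \label{PS-theorem}
If $\bA$ is locally coherent, then the functor $\Dabs(\bA_{\mathbf{fp}})\to\Dco(\bA)$ is fully faithful, and its image is a set of compact generators.
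\end{thm}

In Section~\ref{cdim-secn} we define the \emph{tame} objects of $\bA$, and the \emph{coherence dimension} $\cdim\bA$ as the least bound on the lengths of tame resolutions. Both depend only on the underlying graded objects. In a locally coherent category, all objects are tame. A presentable stable $\infty$-category is \emph{dualizable} if and only if it is a retract, by colimit-preserving functors, of a compactly generated one \cite[Proposition~D.7.3.1]{Lur}.

\begin{thm}[Theorem~\ref{dualizable-theorem} below] \label{intro-dualizable}
Let $\bA$ be a Grothendieck abelian DG-category of finite coherence dimension. Then $\Dco(\bA)$ is dualizable. If $\bA$ is locally finitely presentable, then the compact objects of $\Dco(\bA)$ are, up to isomorphism, the tame objects $L$ admitting a closed morphism $E\to L$, with $E$ finitely presentable, that becomes a split epimorphism in $\Dco(\bA)$.
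\end{thm}

By Proposition~\ref{rings-prop}, this applies to left CDG-modules over any curved DG-ring $(R^*,d,h)$ such that products of flat graded right $R^*$-modules have bounded flat dimension. Thus graded coherent rings and graded rings of finite weak dimension are covered by one statement.

Dualizability is also our tool for producing compact generators. Call an object \emph{pseudo-coherent} if it is tame and finitely presentable, and let $\Apc\subset\bA$ be the full DG-subcategory of such objects. A CDG-module is pseudo-coherent when its underlying graded module has a resolution by finitely generated free modules.

\begin{thm}[a case of Theorem~\ref{basis-theorem} below] \label{intro-basis}
Let $k$ be a commutative Noetherian ring and $\sC$ a $k$-linear locally coherent abelian category. Let $T$ be a flat $k$-algebra that is a finite module over a finitely generated central subalgebra. Let $\bA$ be an abelian DG-category such that $\sZ^0(\bA)$ is equivalent to the category of $T$-module objects in~$\sC$. Then the functor $\Dabs(\Apc)\to\Dco(\bA)$ is fully faithful, and its image is a set of compact generators.
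\end{thm}

The case $T=k=\mathbb Z$ is Theorem~\ref{PS-theorem}, which we use in the proof. The geometric application in \cite[Corollary~9.4]{PS} requires the scheme itself to be coherent. For semi-separated schemes, coherence of a base is enough.

\begin{cor}[a case of Theorem~\ref{schemes-theorem} below]
Let $X$ be a quasi-compact semi-separated scheme, flat and locally of finite presentation over a locally coherent scheme. Then the homotopy category of injective quasi-coherent factorizations of any section of a line bundle on $X$ is compactly generated.
\end{cor}

One may hope to strengthen Theorem~\ref{intro-dualizable} in two ways. The first is to conclude compact generation. The second is to assume only what is necessary in the case of complexes, namely, dualizability of the homotopy category of injectives of the underlying graded category. Both are impossible. Here $\Dco(R)$ denotes the coderived category of left (C)DG-modules over~$R$.

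\begin{thm}[Theorems~\ref{first-example} and~\ref{second-example} below]
Over any field, there exist:

\textup{(a)} a DG-algebra $R$ of coherence dimension~$1$ such that $\Dco(R)$ is nonzero and has no nonzero compact objects;

\textup{(b)} a DG-algebra $R$ such that $\Dco(R)$ is not dualizable, although all finitely presentable graded left $R$-modules have finite projective dimension and the homotopy category of complexes of injective graded left $R$-modules is compactly generated.
\end{thm}

We do not characterize the individual DG-categories whose coderived categories are compactly generated. For these, finite coherence dimension is not necessary, as the complexes of graded modules in~(b) show.

\subsection{Earlier work}
The closest predecessor of Theorem~\ref{intro-dualizable}, besides~\cite{PS}, is due to Efimov. His \emph{coherently assembled} abelian categories \cite[Definition~1.41]{Ef2} are those of coherence dimension zero, and he proves that their homotopy categories of injectives are dualizable. Our theorem allows any finite dimension and any DG-structure. As in~\cite{Lur,Ef1,Ef2}, we work with the left adjoint to the colimit functor on ind-objects. The presentation of a Grothendieck category as a quotient of a locally coherent one is taken from Krause~\cite{Kra3}.

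Rings over which products of flat modules have finite flat dimension were studied by Cort\'es-Izurdiaga~\cite{CI} under the name of \emph{weak coherent} rings. Gillespie~\cite{Gil} used objects of type $FP_\infty$ as compact generators of a variant of the homotopy category of injectives. The principle that a dualizable extension of compactly generated categories is compactly generated appears in~\cite{Ef1}; see also~\cite{Ste} for stratification arguments on algebraic stacks.

\subsection{Structure of the paper}
Section~\ref{prelim-secn} lists the results of~\cite{PS} that we need. Coherence dimension is defined and estimated in Section~\ref{cdim-secn}. Dualizability is proved in Section~\ref{dualizable-secn} and compact generation in Section~\ref{generation-secn}. The counterexamples occupy Section~\ref{examples-secn}, and matrix factorizations are treated in Section~\ref{schemes-secn}.

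\section{Preliminaries on Coderived Categories} \label{prelim-secn}

We use the notation of~\cite{PS}. Let $\bA$ be a Grothendieck abelian DG-category. Put $\sB=\sZ^0(\bA)$, and let $\sG=\sZ^0(\bA^\natural)$ be the category of underlying graded objects. The forgetful functor $\Phi\colon\sB\to\sG$ has a left adjoint $\Psi^+$ and a right adjoint $\Psi^-=\Psi^+[1]$. These three functors are exact and faithful, and preserve limits and colimits. Since $\bA^{\natural\natural}\simeq\bA$, the roles of $\sB$ and $\sG$ are symmetric. The object $\Xi(X)=\Psi^+\Phi(X)=\cone(\id_X)[-1]$ is an extension of $X$ by $X[-1]$, and
\begin{equation} \label{hom-formula}
\Hom^j_\bA(X,Y)\simeq\Hom_\sG(\Phi X,\Phi(Y[j]))\simeq\Hom_\sB(X,\Xi(Y)[j+1]).
\end{equation}
For the DG-category $\bC(\sA)$ of complexes in $\sA$, one has $\sG=\sA^{\mathbb Z}$. We will use the following facts.

\begin{enumerate}
\item[(P1)] The functors $\Phi$ and $\Psi^\pm$ preserve and reflect $\kappa$-presentability. The category $\sB$ is locally $\kappa$-presentable, or locally coherent, if and only if $\sG$ is \cite[Lemma~6.7, Propositions~6.9 and~8.7]{PS}.
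\item[(P2)] The injectives of $\sB$ are the contractible graded-injective objects. Every object of $\Dco(\bA)$ is isomorphic to a graded-injective one, and morphisms into graded-injective objects are the same in $\sH^0(\bA)$ and in $\Dco(\bA)$ \cite[Lemma~7.2, Corollary~7.10]{PS}.
\item[(P3)] The Becker-coacyclic objects form the closure of the contractible ones under extensions and directed colimits. The totalization of a short exact sequence is an extension of two contractible objects \cite[Corollary~7.17, proof of Lemma~7.9]{PS}.
\item[(P4)] If $\sB$ is the closure of a set of objects under shifts, kernels of epimorphisms, cokernels of monomorphisms, extensions, and directed colimits, then this set generates $\Dco(\bA)$ \cite[Theorem~7.18]{PS}.
\item[(P5)] If $\bA$ is locally coherent, then any morphism in $\sH^0(\bA)$ from a finitely presentable object to a Becker-coacyclic one factorizes through an absolutely acyclic object of $\bA_{\mathbf{fp}}$ \cite[Proposition~8.16]{PS}.
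\end{enumerate}

By~(P3), an exact colimit-preserving DG-functor induces a coproduct-preserving triangulated functor of coderived categories. Adjunctions between such DG-functors descend as well. We use this without further mention.

\section{Coherence Dimension} \label{cdim-secn}

\subsection{Tame objects}
Let $\sA$ be a Grothendieck category. There are arbitrarily large regular cardinals~$\kappa$ such that $\sA$ is locally $\kappa$-presentable and its subcategory $\sA_\kappa$ of $\kappa$-presentable objects is closed under kernels \cite[Section~5]{Kra3}. Fix one. The category $\widehat\sA=\Ind(\sA_\kappa)$ is locally coherent. The colimit functor
\[
 q\colon\widehat\sA\longrightarrow\sA
\]
is exact and has a fully faithful right adjoint, the restricted Yoneda functor. It has a left adjoint $\ell$ if and only if it preserves products. In this case $\ell$ is fully faithful and $q\ell\simeq\id$.

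If $\sA$ is locally finitely presentable, then $\ell$ exists. It takes a directed colimit of finitely presentable objects $E_i$ to the ind-object $(E_i)$. In particular, it preserves short exact sequences of finitely presentable objects.

Assume that $\ell$ exists. We call $L\in\sA$ \emph{tame} if $\Ext^{>0}_\sA(L,qJ)=0$ for all injective $J\in\widehat\sA$. Tame objects are closed under coproducts, extensions, and kernels of epimorphisms. Since $\Hom(-,qJ)=\Hom(\ell(-),J)$, the functor $\ell$ preserves any short exact sequence ending in a tame object. A class of objects is \emph{resolving} if it is closed under extensions and kernels of epimorphisms, and every object is a quotient of one of its members.

\begin{lem} \label{adapted-lemma}
If $\ell$ preserves the short exact sequences in a resolving class $\mathsf F$, then all objects of\/ $\mathsf F$ are tame.
\end{lem}

\begin{proof}
An element of $\Ext^i(F,qJ)$, with $F\in\mathsf F$ and $i>0$, is killed by some epimorphism $F'\to F$, and we may take $F'\in\mathsf F$. So it comes from $\Ext^{i-1}(K,qJ)$, where $K\in\mathsf F$ is the kernel. For $i=1$ it vanishes because $\Hom(\ell F',J)\to\Hom(\ell K,J)$ is surjective. For $i>1$ use induction.
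\end{proof}

We write $\cdim\sA\le n$ if $\ell$ exists and every $M\in\sA$ has a resolution $0\to L_n\to\dots\to L_0\to M\to0$ with all $L_i$ tame. Equivalently, the tame objects form a resolving class and all the objects $qJ$ have injective dimension at most~$n$. The $n$-th syzygy in any tame resolution is then tame.

The choice of $\kappa$ does not matter. For two choices $\kappa\le\lambda$, the exact embedding $\iota\colon\Ind(\sA_\kappa)\to\Ind(\sA_\lambda)$ has a right adjoint $\rho$, with $\rho\iota\simeq\id$ and $q_\lambda\simeq q_\kappa\rho$. So $q_\kappa$ preserves products if and only if $q_\lambda$ does, and then $\ell_\lambda=\iota\ell_\kappa$. By Lemma~\ref{adapted-lemma}, if one of the two tame classes is resolving, then they coincide.

For a power $\sA^I$, the left adjoint takes $(M^i)$ to the coproduct of the ind-objects $\ell M^i$ placed in the positions~$i$. Hence, if $\cdim\sA\le n$, then the families of tame objects are tame by Lemma~\ref{adapted-lemma}, and $\cdim\sA^I\le n$.

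\begin{lem} \label{graded-lemma}
For a Grothendieck abelian DG-category $\bA$, one has $\cdim\sB=\cdim\sG$. If this number is finite, then $\Phi$ and $\Psi^\pm$ preserve and reflect tameness.
\end{lem}

\begin{proof}
By (P1), one cardinal $\kappa$ serves both categories. The functors $\Phi$, $\Psi^\pm$ extend to exact faithful functors $\widehat\Phi$, $\widehat\Psi^\pm$ between $\widehat\sB$ and $\widehat\sG$, which satisfy the same adjunctions and commute with~$q$. All these functors are conservative and preserve products. So $\ell$ exists for $\sB$ if and only if it exists for~$\sG$.

The injectives of $\widehat\sB$ are the direct summands of the objects $\widehat\Psi^-J$ with $J\in\widehat\sG$ injective, and $\Ext^i_\sB(M,q\widehat\Psi^-J)\simeq\Ext^i_\sG(\Phi M,qJ)$. Thus $\Phi$ preserves and reflects tameness, and by symmetry so do $\Psi^\pm$. Suppose $\cdim\sG\le n$. An epimorphism $L\to\Phi M$ with $L$ tame gives an epimorphism $\Psi^+L\to M$. So $M$ has a tame resolution, and applying $\Phi$ shows that its $n$-th syzygy is tame. The opposite inequality follows by symmetry.
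\end{proof}

We denote the common value by $\cdim\bA$.

\subsection{Modules and change of categories}

\begin{prop} \label{rings-prop}
The coherence dimension of the category of graded left modules over a graded ring $R$ is the supremum of the flat dimensions of products of flat graded right $R$-modules. It suffices to consider products of shifts of~$R$. The same holds for ungraded modules.
\end{prop}

\begin{proof}
For a family of integers $(n_\alpha)$, put $\Pi=\prod_\alpha R[n_\alpha]$ and define an exact functor on ind-objects by
\[
 \pi\bigl((Y_j)\bigr)=\varinjlim\nolimits_j\prod\nolimits_\alpha Y_j^{n_\alpha}.
\]
These functors jointly detect nonzero ind-objects. Indeed, if the family of all homogeneous elements of $Y_j$ vanishes in such a colimit, then some transition map $Y_j\to Y_{j'}$ is zero. We have $\pi\ell M\simeq(\Pi\ot_RM)^0$ for finitely presentable $M$, and hence for all~$M$.

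Let $P_\bullet$ be a free resolution of~$M$. Then
\[
 \Ext^i(M,qJ)\simeq\Hom(H_i(\ell P_\bullet),J),\qquad
 \pi H_i(\ell P_\bullet)\simeq\Tor^R_i(\Pi,M)^0.
\]
So $M$ is tame if and only if $\Tor^R_{>0}(\Pi,M)=0$ for all~$\Pi$. Apply this to $n$-th syzygies. Finally, by Lazard's theorem, a product of flat modules is a directed colimit of modules of the form~$\Pi$.
\end{proof}

\begin{lem} \label{descent-lemma}
Let $U\colon\sA'\to\sA$ be an exact faithful functor between locally finitely presentable abelian categories, preserving colimits and finitely presentable objects. Assume that $\cdim\sA\le n$ and that the objects $M$ with $UM$ tame generate~$\sA'$. Then all such objects are tame, and $\cdim\sA'\le n$.
\end{lem}

\begin{proof}
The extension of $U$ to ind-objects is exact and faithful, and commutes with~$\ell$. So Lemma~\ref{adapted-lemma} applies to the resolving class of all $M$ with $UM$ tame. The $n$-th syzygy of a resolution by this class belongs to it.
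\end{proof}

\subsection{Pseudo-coherent objects}
Let $\sA$ be locally finitely presentable and of finite coherence dimension. Recall that \emph{pseudo-coherent} means tame and finitely presentable.

\begin{lem} \label{pc-lemma}
Pseudo-coherent objects are closed under extensions and kernels of epimorphisms. An object with a resolution by pseudo-coherent objects is pseudo-coherent.
\end{lem}

\begin{proof}
For extensions, use \cite[Lemma~8.1]{PS}. If $K$ is the kernel of an epimorphism $E\to E'$ of pseudo-coherent objects, then $\ell K=\ker(\ell E\to\ell E')$ is finitely presentable in~$\widehat\sA$. So $\Hom(K,-)=\Hom(\ell K,\ell(-))$ preserves directed colimits.

If $F_\bullet\to E$ is a resolution by pseudo-coherent objects, then $E$ and all the syzygies are cokernels of morphisms between finitely presentable objects. So they are finitely presentable, and $\ell F_\bullet$ is a resolution of~$\ell E$. Hence $\Ext^i(E,qJ)=H^i\Hom(\ell F_\bullet,J)=0$ for $i>0$.
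\end{proof}

\section{Dualizability and Compact Objects} \label{dualizable-secn}

In this section $\bA$ is a Grothendieck abelian DG-category with $\cdim\bA\le n$. The aim is to embed $\Dco(\bA)$ into the coderived category of a locally coherent DG-category.

\subsection{The DG-category of ind-objects}
Choose $\kappa$ for $\sB$ as above. By (P1), the $\kappa$-presentable objects form a full DG-subcategory $\bA_\kappa$ closed under shifts and cones. Let $\widehat\bA$ be the DG-category of directed diagrams in $\sB_\kappa$, with
\[
 \Hom^\bullet_{\widehat\bA}((X_i),(Y_j))=\varprojlim\nolimits_i\varinjlim\nolimits_j\Hom^\bullet_\bA(X_i,Y_j).
\]
Then $\sZ^0(\widehat\bA)=\widehat\sB$. Shifts and cones exist and are computed levelwise, since any morphism of ind-objects is isomorphic to a levelwise one. Thus $\widehat\bA$ is a locally coherent abelian DG-category, and $\widehat\bA_{\mathbf{fp}}\simeq\bA_\kappa$. By Theorem~\ref{PS-theorem}, the category $\Dco(\widehat\bA)$ is compactly generated by its full subcategory $\Dabs(\bA_\kappa)$.

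By~\eqref{hom-formula}, the functors $\Hom^\bullet_\bA(-,Y)$ take colimits in $\sB$ to limits. So $q$ extends to a DG-functor $\widehat\bA\to\bA$. It induces a map of complexes
\begin{equation} \label{dg-adjunction}
 \Hom^\bullet_{\widehat\bA}(\ell M,Y)\longrightarrow\Hom^\bullet_\bA(M,qY).
\end{equation}
This map is bijective on degree zero cocycles for all~$Y$. Since $q$ commutes with shifts and with $\Xi$, it is an isomorphism by~\eqref{hom-formula}.

\begin{prop} \label{adjunction-prop}
For any tame $L\in\bA$ and any $Y\in\widehat\bA$, the functor $q$ induces an isomorphism
$\Hom_{\Dco(\widehat\bA)}(\ell L,Y)\simeq\Hom_{\Dco(\bA)}(L,qY)$.
\end{prop}

\begin{proof}
By (P2), we may assume that $Y$ is graded-injective. Put $N=qY$. In view of~\eqref{dg-adjunction}, we must show that morphisms $L\to N$ are the same in $\sH^0(\bA)$ and in $\Dco(\bA)$.

The object $\Xi Y$ and its shifts are injective in $\widehat\sB$. So $\Xi N=q\Xi Y$ has injective dimension at most~$n$ in~$\sB$. The functor $\Phi$ is exact and preserves injectives, and $\Phi N$ is a direct summand of $\Phi\Xi N$. Hence $\Phi N$ has injective dimension at most~$n$. Truncating an injective coresolution of $N$, we get an exact sequence
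\[
 0\to N\to I^0\to\dots\to I^n\to0
\]
in $\sB$ with all $I^i$ graded-injective. Moreover,
\[
 \Ext^{>0}_\sG(\Phi L,\Phi(N[j]))\simeq\Ext^{>0}_\sB(L,q\Xi(Y)[j+1])=0\qquad(j\in\mathbb Z).
\]
By~\eqref{hom-formula}, the functor $\Hom^\bullet_\bA(L,-)$ takes our sequence to a finite exact sequence of complexes. So $N\to\Tot(I^\bullet)$ induces an isomorphism on $\Hom_{\sH^0(\bA)}(L,-)$. This morphism is invertible in $\Dco(\bA)$ and its target is graded-injective, so (P2) finishes the proof.
\end{proof}

\begin{thm} \label{dualizable-theorem}
Let $\bA$ be a Grothendieck abelian DG-category of finite coherence dimension.

\textup{(a)} The coproduct-preserving functor $q\colon\Dco(\widehat\bA)\to\Dco(\bA)$ has a fully faithful left adjoint $\mathbb L\ell$. In particular, $\Dco(\bA)$ is dualizable.

\textup{(b)} If $X\in\Dco(\bA)$ is compact, then $\Hom_{\Dco(\bA)}(X,-)$ preserves the directed colimits of\/ $\sZ^0(\bA)$.

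\textup{(c)} Every object of\/ $\Dco(\bA)$ is isomorphic to a tame one. If $\bA$ is locally finitely presentable, then a tame object $L$ is compact if and only if some closed morphism $E\to L$, with $E$ finitely presentable, is a split epimorphism in $\Dco(\bA)$.
\end{thm}

\begin{proof}
Every object is isomorphic in $\Dco(\bA)$ to the totalization of a finite tame resolution. This totalization is tame, being an iterated extension of shifts of tame objects. So Proposition~\ref{adjunction-prop} provides a left adjoint, equal to $\ell$ on tame objects, whose unit is invertible. As $q$ comes from a DG-functor, it underlies an exact functor between the presentable stable $\infty$-categories of the coderived model structures. For such functors, existence of adjoints, full faithfulness, and preservation of coproducts can be checked on homotopy categories. This proves~(a).

For $C\in\bA_\kappa$, property (P5) gives
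\[
 \Hom_{\Dco(\widehat\bA)}(C,Y)=\varinjlim\nolimits_{C'\to C}\Hom_{\sH^0(\widehat\bA)}(C',Y),
\]
the colimit being over the morphisms in $\sH^0(\bA_\kappa)$ with absolutely acyclic cones. By~\eqref{hom-formula}, this functor of $Y$ preserves the directed colimits of~$\widehat\sB$. If $X$ is compact, then so is $\mathbb L\ell X$, which is therefore a direct summand of such an object~$C$. Now (b) follows from $\Hom(X,M)=\Hom(X,q\ell M)\simeq\Hom(\mathbb L\ell X,\ell M)$, since $\ell$ preserves colimits.

For the ``only if'' in~(c), write $L$ as a directed colimit of finitely presentable objects and apply (b) to~$\id_L$. Conversely, by Proposition~\ref{adjunction-prop}, a section of $E\to L$ lifts to a section of $\ell E\to\ell L$ in $\Dco(\widehat\bA)$. As $\ell E$ is compact, so is $\mathbb L\ell L=\ell L$. Since $\mathbb L\ell$ is fully faithful and preserves coproducts, $L$ is compact.
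\end{proof}

\subsection{Absolute derived category of pseudo-coherent objects}
We define $\Dabs(\Apc)$ as the quotient of $\sH^0(\Apc)$ by the thick subcategory generated by the totalizations of short exact sequences of pseudo-coherent objects. The full faithfulness below is of the type proved for self-resolving subcategories in \cite[Section~7]{Pedg}; we give a direct argument.

\begin{prop} \label{pc-prop}
Assume further that $\sB=\sZ^0(\bA)$ is locally finitely presentable and generated by its pseudo-coherent objects.

\textup{(a)} The functor $\Dabs(\Apc)\to\Dco(\bA)$ is fully faithful, and the objects in its image are compact.

\textup{(b)} If\/ $\Dco(\bC(\sB))$ is compactly generated, then this image generates $\Dco(\bA)$.
\end{prop}

\begin{proof}
(a) Compactness follows from Theorem~\ref{dualizable-theorem}(c). By Proposition~\ref{adjunction-prop}, morphisms between pseudo-coherent objects are the same in $\Dco(\bA)$ and in $\Dabs(\bA_\kappa)$. So it suffices to show, for each absolutely acyclic $X$, that every closed morphism $f\colon F\to X$ with $F\in\Apc$ factorizes up to homotopy through an absolutely acyclic object of~$\Apc$. The objects $X$ with this property form a thick subcategory \cite[Lemma~8.14]{PS}. By (P3), we may thus assume that there is an exact sequence $0\to C'\to X\to C''\to0$ with $C'$ and $C''$ contractible.

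The composition $F\to C''$ factorizes through $\cone(\id_F)$. After a pullback, we may assume that $C''$ is pseudo-coherent. Choose $G\to X$ with $G\in\Apc$ such that $G\to C''$ is an epimorphism. The kernel $K$ of $F\oplus G\to C''$ is pseudo-coherent, and the induced morphism $K\to C'$ factorizes through $\cone(\id_K)$. Therefore $f$ factorizes through the pushout of $F\oplus G\leftarrow K\to\cone(\id_K)$. This pushout is an extension of $C''$ by $\cone(\id_K)$, so it is absolutely acyclic in~$\Apc$.

(b) Put $\mathsf K=\Dco(\bC(\sB))$. Theorem~\ref{dualizable-theorem} applies to $\bC(\sB)$, and pseudo-coherent objects of $\sB$, viewed as one-term complexes, are compact in~$\mathsf K$. We claim that every compact $X\in\mathsf K$ lies in their triangulated hull.

Finitely presentable complexes are bounded. So, by Theorem~\ref{dualizable-theorem}(c), $X$ belongs to the thick subcategory $\mathsf D^{\mathsf b}(\sB)\subset\mathsf K$, embedded by injective coresolutions. Let $H^m(X)$ be its top cohomology. Since $\Hom_\sB(H^m(X),M)=\Hom_{\mathsf K}(X,M[-m])$, this object is finitely presentable by Theorem~\ref{dualizable-theorem}(b). Choose a pseudo-coherent $F$ and a morphism from $F$ to the $m$-cocycles of $X$ that is an epimorphism onto $H^m(X)$. Replace $X$ by the cone of $F[-m]\to X$. After finitely many steps we reach a shift of an object $E\in\sB$ compact in~$\mathsf K$. It is finitely presentable, hence a quotient of a pseudo-coherent object, and the kernel is again compact. Continuing, we get a pseudo-coherent resolution of~$E$. By Lemma~\ref{pc-lemma}, the claim follows. So the pseudo-coherent objects generate~$\mathsf K$.

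Now let $J\in\bA$ be graded-injective, with $\Hom_{\sH^0(\bA)}(F,J)=0$ for all $F\in\Apc$. Splice the sequences $0\to J[i-1]\to\Xi(J[i])\to J[i]\to0$ into a complex $I^\bullet$ of injectives of~$\sB$. Any closed morphism $F\to J[i]$ is homotopic to zero, so it lifts to $\Xi(J[i])$. Thus $\Hom_\sB(F,I^\bullet)$ is acyclic for all $F\in\Apc$, and $I^\bullet$ is a contractible complex. Then $J$ is a direct summand of $\Xi(J)$, and vanishes in $\Dco(\bA)$.
\end{proof}

\section{Compact Generation} \label{generation-secn}

We first show that, in finite coherence dimension, compact generation can be checked one prime at a time. We then apply this to extensions of scalars.

\subsection{Lifting compact objects}
Let $\cdim\bA<\infty$ and $\sT=\Dco(\bA)$. Let $\sU\subset\sT$ be the right orthogonal of the compact objects. It is a localizing subcategory, and it vanishes exactly when $\sT$ is compactly generated. The next lemma is a form of the extension principle of~\cite{Ef1}.

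\begin{lem} \label{lifting-lemma}
If $E\in\sT$ and $\Hom_\sT(E,-)$ preserves coproducts of objects of\/ $\sU$, then $\Hom_\sT(E,\sU)=0$.
\end{lem}

\begin{proof}
View $\sT$ as a localizing subcategory of $\widehat\sT=\Dco(\widehat\bA)$ via~$\mathbb L\ell$. Its compact objects are compact in $\widehat\sT$. Let $\sT_0$ be the localizing subcategory they generate, and let $\lambda\colon\widehat\sT\to\sT_0^\perp\simeq\widehat\sT/\sT_0$ be the reflection. For $Y\in\sT_0^\perp$ we have $qY\in\sU$ and $\Hom(\lambda E,Y)\simeq\Hom(E,qY)$. So $\lambda E$ is compact in $\widehat\sT/\sT_0$. By the Neeman--Thomason theorem \cite[Theorem~2.1]{Nee}, we have $\lambda E\oplus\lambda E[1]\simeq\lambda C$ for some compact $C\in\widehat\sT$. The cones of $E\to\lambda E$ and $C\to\lambda C$ lie in $\sT_0$, so $C\in\sT$. Hence $C\in\sT_0$ and $\lambda E=0$.
\end{proof}

\subsection{A fibrewise criterion}
Suppose that $\bA$ is linear over a commutative ring~$P$. For a finite sequence $f=(f_1,\dots,f_s)$ in $P$, let $K(f)\ot X$ be the totalization of the Koszul complex of~$X$. The functor $K(f)\ot-$ is adjoint to its own shift, and the $f_i$ act on its values by zero in~$\sT$. Localizations of objects are directed colimits along multiplication maps. So, by (P3), if a multiplicative set $\Sigma\subset P$ acts invertibly on $X$ in $\sT$, then $X\simeq\Sigma^{-1}X$ in~$\sT$. By induction on~$s$, it follows that
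\begin{equation} \label{koszul-detects}
 \text{if $K(f)\ot X=0$ and all $X[f_i^{-1}]=0$ in $\sT$, then $X=0$ in $\sT$.}
\end{equation}
For a prime $\p\subset P$ with residue field $k(\p)$, let $\sT(\p)\subset\sT$ be the localizing subcategory generated by the objects of $\sZ^0(\bA)$ on which $P$ acts through~$k(\p)$.

\begin{prop} \label{fibre-prop}
Let $\bA$ be a Grothendieck abelian DG-category of finite coherence dimension, linear over a commutative Noetherian ring~$P$. Then $\sT=\Dco(\bA)$ is compactly generated if and only if all the categories $\sT(\p)$ are.
\end{prop}

\begin{proof}
If $f$ generates $\p$, then $P$ acts through $k(\p)$ on the Koszul homology objects of $X_\p$ in $\sZ^0(\bA)$. So $K(f)\ot X_\p\in\sT(\p)$ for all~$X$.

``Only if'': for $Y\in\sT(\p)$ we have $Y\simeq Y_\p$ and $Y[f_i^{-1}]=0$. Hence the objects $K(f)\ot C_\p$, with $C\in\sT$ compact, are compact in $\sT(\p)$. They generate it by~\eqref{koszul-detects}.

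``If'': suppose $\sU\ne0$. Choose a sequence $f$ such that $K(f)\ot\sU\ne0$, with the ideal $\p=(f)$ maximal possible. For $g\notin\p$ we have $K(f,g)\ot\sU=0$, so $g$ acts invertibly on $K(f)\ot Y$ for every $Y\in\sU$. The elements of $\p$ act by zero. Thus $\p$ is prime, and $K(f)\ot Y\simeq K(f)\ot Y_\p\in\sT(\p)$. For a compact object $E$ of $\sT(\p)$, the functor
\[
 Y\longmapsto\Hom(E,K(f)\ot Y)\simeq\Hom(K(f)\ot E,Y[s])
\]
preserves coproducts on~$\sU$. By Lemma~\ref{lifting-lemma}, it vanishes there. So $K(f)\ot\sU=0$, a contradiction.
\end{proof}

\begin{cor}
Let $R$ be a CDG-algebra over a commutative Noetherian ring $P$, flat over $P$ and of finite coherence dimension. If all the graded rings $R\ot_Pk(\p)$ are graded left coherent, then $\Dco(R)$ is compactly generated.
\end{cor}

\begin{proof}
Flat $R_\p$-modules are flat over $R$, so $R_\p$ has finite coherence dimension by Proposition~\ref{rings-prop}. By flatness and Lemma~\ref{pc-lemma}, the graded module $R\ot_Pk(\p)$ is pseudo-coherent over $R_\p$, and hence so are all finitely presentable CDG-modules over $R\ot_Pk(\p)$. They are therefore compact in $\Dco(R_\p)$, which is a localizing subcategory of $\sT$ containing~$\sT(\p)$. They generate $\sT(\p)$ by~(P4).
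\end{proof}

\subsection{Extension of scalars}
Let $k$ be a commutative Noetherian ring and $\sC$ a $k$-linear locally coherent abelian category. For a $k$-algebra $A$, let $\sC_A$ be the category of $A$-module objects in~$\sC$. It is locally finitely presentable. Its finitely presentable objects are the cokernels of morphisms $A\ot_kE'\to A\ot_kE$, with $E$, $E'$ finitely presentable in~$\sC$.

Let $P$ be a localization of $k[x_1,\dots,x_n]$, and let $T$ be a module-finite $P$-algebra, not necessarily commutative. Consider the condition
\begin{itemize}
\item[($*$)] $\sC_T$ is generated by objects that have resolutions in $\sC_P$ by objects $P\ot_kE$, with $E\in\sC$ finitely presentable.
\end{itemize}
It holds if $T$ is flat over~$k$, since a resolution of $T$ by finitely generated free $P$-modules then stays exact under $-\ot_kE$. If $\sC$ is the category of modules over a $k$-algebra $S$, it holds whenever $S\ot_kT$ has a resolution by finitely generated free $S\ot_kP$-modules. It passes from $(P,T)$ to $(P_\p,T_\p)$.

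\begin{lem} \label{polynomial-lemma}
\textup{(a)} The objects $P\ot_kM$, for $M\in\sC$, are tame in $\sC_P$, and $\cdim\sC_P\le n$.

\textup{(b)} Under $(*)$, one has $\cdim\sC_T\le n$, and any object of\/ $\sC_T$ that is pseudo-coherent in $\sC_P$ is pseudo-coherent in~$\sC_T$. In particular, pseudo-coherent objects generate~$\sC_T$.
\end{lem}

\begin{proof}
(a) Every short exact sequence in $\sC$ is a directed colimit of short exact sequences of finitely presentable objects. As $P$ is $k$-flat, the functor $M\mapsto\ell(P\ot_kM)$ is therefore exact. So the objects $qJ\in\sC_P$ are injective in $\sC$, and $\Ext^{>0}_{\sC_P}(P\ot_kM,qJ)=\Ext^{>0}_\sC(M,qJ)=0$.

The Koszul complex on the elements $x_i\ot1-1\ot x_i$ is a free $P\ot_kP$-resolution of $P$ of length~$n$, split over the second factor. Tensoring it over that factor with $M\in\sC_P$, we resolve $M$ by finite sums of copies of $P\ot_kM$.

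(b) The forgetful functor $\sC_T\to\sC_P$ preserves finite presentability, as $T$ is a finitely presentable $P$-module. It also reflects it, because $\Hom_{\sC_T}(M,N)$ is the kernel of a natural map $\Hom_{\sC_P}(M,N)\to\Hom_{\sC_P}(M,N)^r$, where $r$ is the number of generators of~$T$. Now apply Lemmas~\ref{pc-lemma} and~\ref{descent-lemma}.
\end{proof}

\begin{thm} \label{basis-theorem}
Assume $(*)$, and let $\bA$ be an abelian DG-category with $\sZ^0(\bA)\simeq\sC_T$. Then the functor $\Dabs(\Apc)\to\Dco(\bA)$ is fully faithful, and its image is a set of compact generators.
\end{thm}

\begin{proof}
By Lemma~\ref{polynomial-lemma} and Proposition~\ref{pc-prop}, it suffices to show that $\sT=\Dco(\bC(\sC_T))$ is compactly generated. We apply Proposition~\ref{fibre-prop} over~$P$. Fix a prime $\p\subset P$, and let $K_0$ be the residue field of its preimage in~$k$.

We first find generators of $\sT(\p)$. The algebra $T(\p)=T\ot_Pk(\p)$ is finite-dimensional over $k(\p)$. So every object of $\sC_{T(\p)}$ is a finitely iterated extension of objects of the categories $\sC_\Lambda$, where $\Lambda$ runs over the simple quotient algebras of~$T(\p)$. The center $Z$ of $\Lambda$ is a finitely generated field extension of~$K_0$. There are finite extensions $K_1/K_0$ and $Z_1/Z$, with $K_1\subset Z_1$, such that $Z_1$ is finite and separable over a purely transcendental extension $F=K_1(t_1,\dots,t_d)$ \cite[Tag~04KM]{SP}. Then $\Lambda_1=\Lambda\ot_ZZ_1$ is a separable $F$-algebra.

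Any $M\in\sC_\Lambda$ is a direct summand of $M_1=Z_1\ot_ZM\in\sC_{\Lambda_1}$. By separability, $M_1$ is a direct summand of $\Lambda_1\ot_FM_1$. The Koszul complex in $t_1,\dots,t_d$ gives a finite resolution of the latter object by finite sums of copies of $\Lambda_1\ot_{K_1}M_1$. This last object is a directed colimit of objects
\[
 E=\Lambda_1\ot_{K_1}N,\qquad\text{$N$ finitely presentable in $\sC_{K_1}$.}
\]
Every complex is a directed colimit of bounded ones, and direct summands are directed colimits. By (P4), the objects $E$ generate $\Dco(\bC(\sC_{T(\p)}))$. Hence they generate~$\sT(\p)$.

It remains to show that they are compact in $\sT(\p)$. The ring $P'=P_\p\ot_kK_1$ is finite over $P_\p$, and $\Lambda_1$ is a finite $P'$-module. Resolve it by finitely generated free $P'$-modules, and tensor with $N$ over the field~$K_1$. We get a resolution of $E$ in $\sC_{P_\p}$ by finite sums of copies of $P'\ot_{K_1}N=P_\p\ot_kN$. This object is tame by Lemma~\ref{polynomial-lemma}(a). It is finitely presentable in $\sC_{P'}$, hence in~$\sC_{P_\p}$. By Lemmas~\ref{pc-lemma} and~\ref{polynomial-lemma}(b), the object $E$ is pseudo-coherent in~$\sC_{T_\p}$. So it is compact in $\Dco(\bC(\sC_{T_\p}))$. Restriction of scalars identifies this category with a localizing subcategory of $\sT$ containing~$\sT(\p)$, and we are done.
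\end{proof}

For example, the theorem applies to CDG-modules over $R\ot_kT$, where $R$ is a graded left coherent CDG-algebra over $k$ and $T$ is $k$-flat.

\section{Two Counterexamples} \label{examples-secn}

In this section $k$ is an arbitrary field. Both examples use the following observation.

\begin{lem} \label{regular-lemma}
Let $\sA$ be the category of modules over a ring, or of graded modules over a graded ring. If all finitely presentable objects of $\sA$ have finite projective dimension, then $\Dco(\bC(\sA))\simeq\mathsf D(\sA)$.
\end{lem}

\begin{proof}
If $I^\bullet$ is an acyclic complex of injectives, then $\Hom(E,I^\bullet)$ is acyclic for all $E$ of finite projective dimension. By (P4) and (P2), $I^\bullet$ is contractible. So the acyclic complexes are exactly the Becker-coacyclic ones.
\end{proof}

\subsection{No compact objects in dimension one}
We realize a derived category of almost modules as a coderived category. The absence of compact objects in such categories goes back to Wodzicki and Keller~\cite{Kel}.

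Let $V$ be the localization of $k[t^a:a\in\mathbb Q_{>0}]$ at the ideal generated by all the~$t^a$. It is a valuation domain, and its maximal ideal satisfies $\m^2=\m$ and $V=k\oplus\m$. Let $\Lambda=k[\sigma]/(\sigma^2)$, with $|\sigma|=-1$ and $d\sigma=1$. On every DG-module over $\Lambda$, the action of $\sigma$ is a contracting homotopy. In particular $\ker\sigma=\operatorname{im}\sigma$, so the underlying graded module is free. Embed $\Lambda$ in the DG-algebra $\operatorname{End}_k(\Lambda)$ by left multiplication, and put
\[
 A=V\ot_k\operatorname{End}_k(\Lambda),\qquad I=\m A,\qquad R=\Lambda\oplus I\subset A.
\]

\begin{thm} \label{first-example}
The DG-algebra $R$ has coherence dimension~$1$. The category $\Dco(R)$ is nonzero and has no nonzero compact objects.
\end{thm}

\begin{proof}
The ideal $I=\bigcup_{a>0}t^aR$ is flat over $R$ on both sides. Let $\Pi$ be a product of shifts of the right DG-module~$R$. The quotient $\Pi/\Pi I$ is a DG-module over $R/I=\Lambda$. So it is free over $\Lambda$, and has flat dimension at most~$1$ over~$R$. The module $\Pi I$ is an $A$-module without $V$-torsion, hence flat over the matrix algebra~$A$. Moreover $\Pi I\simeq\Pi I\ot_V\m\simeq\Pi I\ot_AI$, so it is flat over~$R$. By Proposition~\ref{rings-prop}, the coherence dimension is at most~$1$.

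Consider the exact DG-functor $I\ot_R-$ from $R$-modules to $A$-modules, and the restriction functor in the opposite direction. The kernel and cokernel of $I\ot_RM\to M$ are killed by $I$, so they are contractible. For an $A$-module $N$, we have $I\ot_RN\simeq\m\ot_VN$. Thus $\Dco(R)$ is equivalent to the subcategory of those $N\in\Dco(A)$ for which $\m\ot_VN\to N$ is invertible.

By Morita equivalence and Lemma~\ref{regular-lemma}, $\Dco(A)\simeq\mathsf D(V)$. Our subcategory becomes the kernel of $k\ot_V^{\mathbb L}-$, which contains~$\m$. Its inclusion has the coproduct-preserving right adjoint $\m\ot_V-$. So its compact objects are perfect complexes with zero closed fibre, and they vanish by Nakayama's lemma. Finally, the coherence dimension is not~$0$, by Chase's theorem and Theorem~\ref{PS-theorem}.
\end{proof}

\subsection{Failure of dualizability without a uniform bound}
Let now $R$ be the graded $k$-algebra with generators $x_j$ of degree~$0$ and $y_{a,j}$ of degree~$j$, for $a$, $j\in\mathbb N=\{0,1,\dots\}$, and relations
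\[
 x_jx_{j+1}=0,\qquad y_{a,j}x_0=0.
\]
The rules $dx_j=0$ and $dy_{a,j}=x_jy_{a,j+1}$ respect the relations, and $d^2y_{a,j}=x_jx_{j+1}y_{a,j+2}=0$. So $R$ is a DG-algebra.

\begin{thm} \label{second-example}
All finitely presentable graded left $R$-modules have finite projective dimension, and the homotopy category of complexes of injective graded left $R$-modules is compactly generated. However, $\Dco(R)$ is not a retract, by coproduct-preserving triangulated functors, of any compactly generated triangulated category.
\end{thm}

\begin{proof}
\emph{Step 1: graded modules.} The words containing no relation as a subword form a basis of~$R$. The left annihilator of $x_0$ is the free module $Y=\bigoplus_{a,j}Ry_{a,j}$, and that of $x_{j+1}$ is $Rx_j$. So $Rx_j$ has projective dimension at most $j+1$.

The same computation applies to the subalgebra $R_m$ generated by $x_0,\dots,x_m$ and all the~$y_{a,j}$. Its augmentation ideal is the direct sum of the left ideals generated by these letters, so $k$ has projective dimension at most $m+2$ over~$R_m$. As $R_m$ is connected graded by word length, its global dimension is at most $m+2$. The right $R_m$-module $R$ is free on the empty word and the basis words ending in some $x_j$ with $j>m$. Every finitely presentable graded left $R$-module is induced from some $R_m$, so it has finite projective dimension. Lemma~\ref{regular-lemma} now gives the second assertion.

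\emph{Step 2: a self-similar object.} Let $Q=\bigoplus_{j\ge0}Re_j$ be the graded-free DG-module with $|e_j|=j$ and $de_j=x_je_{j+1}$. The formulas $\iota_a(e_j)=y_{a,j}e_0$ define closed endomorphisms of~$Q$. The map $(\iota_a)\colon\bigoplus_{a}Q\to Q$ is injective, with image $Ye_0$. Filter its cokernel by the images of the DG-submodules
\[
 Re_0\oplus\dots\oplus Re_j\oplus Rx_je_{j+1}.
\]
The successive quotients are shifted cones of the isomorphisms $R/Y\to Rx_0$ and $R/Rx_{j-1}\to Rx_j$. So the cokernel is Becker-coacyclic. For $w=(a_1,\dots,a_m)$, put $\iota_w=\iota_{a_1}\dotsm\iota_{a_m}$. By iteration, for every $m$ we have an isomorphism
\begin{equation} \label{self-similar}
 (\iota_w)\colon\bigoplus\nolimits_{w\in\mathbb N^m}Q\overset{\simeq}\longrightarrow Q\qquad\text{in }\Dco(R).
\end{equation}
Note that $\iota_w(e_0)=y_we_0$, where $y_w=y_{a_m,0}\dotsm y_{a_1,0}$.

\emph{Step 3: a homological functor to sheaves.} Let $B$ be the space of sequences $\xi=(\xi_1,\xi_2,\dots)$ in $\mathbb N$, with the product topology. Write $\xi|m=(\xi_1,\dots,\xi_m)$. Left multiplication by $y_{a,0}$ is a closed endomorphism of the right DG-module $N=R/x_0R$, since $y_{a,0}x_0=0$ and $dy_{a,0}\in x_0R$. As a map of graded modules, it factorizes through~$R$. Let $\mathcal F$ be the colimit of the sequence of constant sheaves
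\[
 \underline N\longrightarrow\underline N\longrightarrow\underline N\longrightarrow\dotsb
\]
on $B$, whose $m$-th map is left multiplication by the locally constant function $\xi\mapsto y_{\xi_m,0}$. The stalks of $\mathcal F$ are flat graded modules. By (P3), the cohomology sheaf $H(M)=\mathcal H^0(\mathcal F\ot_RM)$ is a coproduct-preserving homological functor on $\Dco(R)$.

There are no negative degrees, so $H(Q)$ is a subsheaf of $\mathcal F^0\ot e_0$. Define $c\colon\mathcal F^0\to\underline k$ on the term of index $m\ge0$ of the sequence, at the point $\xi$, as the coefficient of the basis word $y_{\xi|m}$. This rule is locally constant in $\xi$ and compatible with the transition maps. It restricts to a morphism $c\colon H(Q)\to\underline k$, which is nonzero, as it takes the cocycle $1\ot e_0$ from the initial term to~$1$. For $w\in\mathbb N^m$, the map $H(\iota_w)$ takes $z\ot e_0$ to $zy_w\ot e_0$. Therefore $cH(\iota_w)$ vanishes at all the points $\xi$ with $\xi|m\ne w$.

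\emph{Step 4: conclusion.} Suppose that $i\colon\Dco(R)\to\mathsf S$ and $r\colon\mathsf S\to\Dco(R)$ are coproduct-preserving triangulated functors, with $ri\simeq\id$ and $\mathsf S$ compactly generated. The value at an object $X\in\mathsf S$ of a coproduct-preserving homological functor to a Grothendieck category is the colimit of its values at the compact objects mapping to~$X$ \cite[Section~2]{Kra0}. Applying this to $Hr$, we see that $H(Q)$ is the sum of the images of $H(rC)$, over the morphisms $C\to iQ$ with $C$ compact.

Fix such a morphism. By~\eqref{self-similar}, for every $m$ there is a finite set $W_m\subset\mathbb N^m$ such that $rC\to Q$ is a sum of morphisms factorizing through the $\iota_w$ with $w\in W_m$. So the image of $H(rC)\to H(Q)\to\underline k$ is supported in the set
\[
 \{\xi\in B:\xi|m\in W_m\text{ for all }m\}.
\]
This set has empty interior, because each coordinate takes only finitely many values on it. But a subsheaf of $\underline k$ has open support. Hence the image is zero for every $C$, and $c=0$ on $H(Q)$. This contradicts Step~3.
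\end{proof}

\section{Schemes and Matrix Factorizations} \label{schemes-secn}

Let $X$ be a quasi-compact semi-separated scheme, $L$ a line bundle on $X$, and $w\in L(X)$. The quasi-coherent factorizations of $w$ form a Grothendieck abelian DG-category $\mathbf F_{\mathrm{qc}}(X,L,w)$, whose underlying graded objects are the pairs of quasi-coherent sheaves \cite[Section~9.2]{PS}.

Recall that a morphism of schemes is \emph{pseudo-coherent} if it is locally given by ring maps $S\to A=S[x_1,\dots,x_n]/I$ such that $A$ has a resolution by finitely generated free $S[x_1,\dots,x_n]$-modules. Flat morphisms locally of finite presentation are pseudo-coherent \cite[Tag~0695]{SP}, and so are local complete intersection morphisms.

\begin{thm} \label{schemes-theorem}
Put $\sT=\Dco(\mathbf F_{\mathrm{qc}}(X,L,w))$.

\textup{(a)} If $X$ is covered by spectra of rings over which products of flat modules have bounded flat dimension, then $\sT$ is dualizable.

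\textup{(b)} If $X$ has a pseudo-coherent morphism to a locally coherent scheme, then $\sT$ is compactly generated.
\end{thm}

\begin{proof}
(a) Every quasi-coherent sheaf on $X$ is a quotient of a flat one \cite[Lemma~A.1]{EP}, and flat modules are tame by the proof of Proposition~\ref{rings-prop}. So Lemma~\ref{descent-lemma} applies to the functor of restriction to a finite subcover. By Lemma~\ref{graded-lemma}, the DG-category of factorizations has finite coherence dimension, and Theorem~\ref{dualizable-theorem} applies.

(b) Choose affine opens $j_i\colon U_i\to X$, $1\le i\le r$, covering $X$, such that $L$ is trivial on each $U_i$ and $\mathcal O(U_i)=S[x_1,\dots,x_n]/I$ as above, with $S$ coherent.

Fix $i$. Let $k\subset S$ be a finitely generated subring over which $w$ and a finite set of generators of $I$ are defined. Then $\mathcal O(U_i)=S\ot_kT_0$ for a quotient $T_0$ of $P=k[x_1,\dots,x_n]$, and $w$ comes from~$T_0$. Let $T$ be the path algebra over $T_0$ of the quiver $\bullet\rightleftarrows\bullet$, with both compositions set equal to~$w$. It is free of rank~$4$ over~$T_0$. If $\sC$ is the category of $S$-modules, then $\sC_T$ is the abelian category of factorizations on $U_i$, and both $T_0$ and $T$ satisfy~$(*)$. By Theorem~\ref{basis-theorem}, the coderived category $\sT_i$ of factorizations on $U_i$ is compactly generated. By Lemma~\ref{polynomial-lemma} and the proof of~(a), the factorizations on $X$ have finite coherence dimension. So Lemma~\ref{lifting-lemma} applies to~$\sT$.

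Let $\Gamma_i=\cone(\id\to j_{i*}j_i^*)[-1]$. The morphisms $j_i$ are affine, so these DG-functors are exact and preserve colimits. Exactness of the \v Cech complex gives $\Gamma_1\dotsm\Gamma_r=0$ on~$\sT$. Put $\Gamma=\Gamma_{i+1}\dotsm\Gamma_r$. We will show that $\Gamma_i\Gamma\sU=0$ implies $\Gamma\sU=0$. By induction on $i$, this yields $\sU=0$.

Cover the intersections $U_i\cap U_m$, $m>i$, by finitely many principal open subsets $D(f_s)$ of $U_i$, each contained in one of these intersections. For a compact $C\in\sT_i$, put $E=K(f)\ot C$. Then $j_m^*j_{i*}E=0$ for $m>i$. For $Y\in\sU$ we have $\Gamma Y\simeq j_{i*}j_i^*\Gamma Y$ by assumption, so
\[
 \Hom_\sT(j_{i*}E,Y)\simeq\Hom_\sT(j_{i*}E,\Gamma Y)\simeq\Hom_{\sT_i}(E,j_i^*\Gamma Y).
\]
The last functor preserves coproducts, so it vanishes on $\sU$ by Lemma~\ref{lifting-lemma}. As $C$ was arbitrary, $K(f)\ot j_i^*\Gamma Y=0$. The object $j_i^*\Gamma Y$ also vanishes on each $D(f_s)$. By~\eqref{koszul-detects} it is zero, and hence $\Gamma Y=0$.
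\end{proof}

\end{document}
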